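\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\major}{\mathfrak{M}}
\newcommand{\minor}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{MSW}{Magyar--Stein--Wainger}
\newtheorem*{conj}{Conjecture}
\newtheorem*{ACHK}{Anderson--Cook--Hughes--Kumchev}
\newtheorem*{CD}{Chow--Dietmann}
\newtheorem*{Wooley}{Wooley}
\newtheorem*{LVE}{The Large Values Estimate}
\newtheorem*{AF}{The Approximation Formula}
\theoremstyle{remark}
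\newtheorem{rem}{Remark}[section]

\title[The critical exponent in linear dimension]{Maximal functions and ergodic averages on $k$-spheres: the critical exponent in dimensions linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maximal averages over the lattice points of the $k$-spheres $|x_1|^k+\dots+|x_d|^k=\lambda$ for $k\ge3$. Hughes conjectured that they are bounded on $\ell^p$ for $p>d/(d-k)$ as soon as the spheres have the expected number of points, which should happen once $d$ is a constant multiple of $k$. The known results need $d$ of order $k^2$ and miss the conjectured exponent in every dimension. For $d\ge Ck$, with $C$ absolute, we give an explicit subset of each large sphere, of size comparable to $\lambda^{d/k-1}$, whose maximal function is of weak type at $p=d/(d-k)$ and is bounded exactly for $p>d/(d-k)$. We deduce a pointwise ergodic theorem in $L^{d/(d-k)}$ and a pinned distance theorem for dense subsets of $\Z^d$ in the same dimensions. The proof extends the large values method of Chow and Dietmann from Weyl sums to the $\ell^p$ norms of the associated convolution operators.
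\end{abstract}

\maketitle

\section{Introduction}
Two thresholds govern averages over the lattice points of a $k$-sphere: the least dimension and the least Lebesgue exponent for which a maximal theorem holds. In this paper we reach the conjectured exponent exactly, and the conjectured dimension up to an absolute constant. To do so we average over an explicit part of each sphere, whose cardinality has the order of magnitude predicted for the whole. We then apply the result to ergodic averages and to distances in dense sets.

\subsection{Averages over arithmetic $k$-spheres}
For a degree $k$, a dimension $d>k$ and a positive integer $\lambda$, let
\[
S_\lambda:=\{x\in\Z^d: |x_1|^k+\dots+|x_d|^k=\lambda\},
\]
and let $A_*^{\mathrm{full}}$ be the maximal function of the averages over the non-empty $S_\lambda$. Following \cite{Hughes}, write $\widetilde G_1(k)$ for the least dimension in which $\#S_\lambda\eqsim\lambda^{d/k-1}$ for large $\lambda$. This number should have order $k$, but the known upper bounds have order $k^2$. When $\#S_\lambda\eqsim\lambda^{d/k-1}$, a point mass shows that $A_*^{\mathrm{full}}$ is unbounded on $\ell^p(\Z^d)$ for $p\le p_0$, where
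\[
p_0:=\frac{d}{d-k}.
\]

We now describe the part of the sphere that we use. Put $r=k^3$. For a large power of two $R$, define $Y$ by $R=Y^{r+1/2}$, and let
\[
\cP_i:=\big\{\text{primes in }\big(Y^{1+(i-1)/(4r^2)},\,Y^{1+i/(4r^2)}\big]\big\}\qquad(1\le i\le r).
\]
Let $\cB_R$ be the set of integers in $[1,R]$ having a prime factor in each $\cP_i$. Its density tends to a positive constant. Sets of this kind were introduced by Chow and Dietmann \cite{CD}, and we leave the cofactor unrestricted as Davidson \cite{Davidson} does. For $(R/2)^k<\lambda\le R^k$ put
\[
\Sigma_\lambda:=S_\lambda\cap\cB_R^d,\qquad
A_\lambda f(y):=\frac1{\#\Sigma_\lambda}\sum_{x\in\Sigma_\lambda}f(y+x),\qquad
A_*f:=\sup_{\lambda\ge\lambda_0}|A_\lambda f|,
\]
where $\lambda_0=\lambda_0(k,d)$ is sufficiently large.

\subsection{Previous results and conjectures}
Magyar \cite{Magyar97} began the subject with bounds for a single dyadic range of radii. The quadratic case was then settled in \cite{MSW}.

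\begin{MSW}
For $k=2$ and $d\ge5$, the operator $A_*^{\mathrm{full}}$ is bounded on $\ell^p(\Z^d)$ precisely when $p>d/(d-2)$.
\end{MSW}

Ionescu \cite{Ionescu} proved restricted weak type at the endpoint, and Lai and Liu \cite{LaiLiu} recently proved weak type. For $k\ge3$, Magyar \cite{Magyar02} obtained the $\ell^2$ maximal theorem and the pointwise ergodic theorem in dimensions exponential in $k$. Hughes \cite{Hughes} obtained both for $d>2k^2(k-1)$ and $p>d/(d-k^2(k-1))$; see also \cite{Hughes2}. He proposed the following as Conjectures 1 and 2 of \cite{Hughes}.

\begin{conj}[Hughes]
Let $k\ge3$ and $d\ge\widetilde G_1(k)$. Then $A_*^{\mathrm{full}}$ is bounded on $\ell^p(\Z^d)$ for all $p>p_0$, and has restricted weak type $(p_0,p_0)$.
\end{conj}

The best result towards the conjecture appears to be Theorem 1 of \cite{ACHK}. We state it in terms of the conjugate exponent $p'$, for which the conjectured range is $p'<d/k$.

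\begin{ACHK}
For $k\ge3$ there is a number $d_0(k)=k^2-k+O(\sqrt k)$ such that, if $d>d_0(k)$, then $A_*^{\mathrm{full}}$ is bounded on $\ell^p(\Z^d)$ for $p'<2+2\delta_0(d,k)$. Here $\delta_0>0$ is explicit, and
\[
\delta_0(d,k)\sim \frac dk\max\Big\{2^{1-k},\frac1{k^2-k}\Big\}\qquad(d\to\infty).
\]
\end{ACHK}

This range is smaller than the conjectured one for every $k\ge3$ and every $d$. On the arithmetic side, the order of magnitude of $G(k)$ in Waring's problem was recently determined in \cite{CD}.

\begin{CD}
There are an absolute constant $C$, an integer $s\le Ck$ and sets $\mathcal A_R\subset[1,R]$ of positive limiting density such that
\[
\int_0^1\Big|\sum_{x\in\mathcal A_R}e(tx^k)\Big|^s\,dt\lesssim R^{s-k+4/k^2}.
\]
Moreover $G(k)\le Ck$.
\end{CD}

Davidson \cite{Davidson} has refined the method to give $G(k)<6.873k$.

\subsection{Summary of results}
Our main theorem proves both parts of Hughes's conjecture for the sets $\Sigma_\lambda$, in dimensions linear in $k$, with weak type in place of restricted weak type.

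\begin{thm}\label{thm:max}
Let $k\ge3$ and $d\ge10^{11}k$. Then $\#\Sigma_\lambda\eqsim\lambda^{d/k-1}$ for all $\lambda\ge\lambda_0$, and
\[
\#\{y\in\Z^d:A_*f(y)>\alpha\}\lesssim\alpha^{-p_0}\|f\|_{p_0}^{p_0}\qquad(\alpha>0).
\]
The operator $A_*$ is bounded on $\ell^p(\Z^d)$ if and only if $p>d/(d-k)$.
\end{thm}

Let $n\mapsto T^n$ be a measure preserving action of $\Z^d$ on a probability space $(\mathcal X,\mu)$. It is \emph{strongly ergodic} if $n\mapsto T^{qn}$ is ergodic for every $q\ge1$. Put
\[
\fA_\lambda f(x):=\frac1{\#\Sigma_\lambda}\sum_{n\in\Sigma_\lambda}f(T^nx).
\]

\begin{thm}\label{thm:erg}
Let $k\ge3$ and $d\ge10^{11}k$. If the action is strongly ergodic and $f\in L^{d/(d-k)}(\mathcal X,\mu)$, then $\fA_\lambda f\to\int f\,d\mu$ almost everywhere as $\lambda\to\infty$.
\end{thm}

Since $\Sigma_\lambda\subset S_\lambda$, there are consequences for the whole spheres. By Theorem~\ref{thm:max}, a set that contains a $k$-sphere with $\lambda\ge\lambda_0$ about each of $N$ centres has $\gtrsim N$ points. We also obtain a higher degree form of the distance theorems of Magyar \cite{Magyar08} and Lyall--Magyar \cite{LM}.

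\begin{thm}\label{thm:dist}
Let $k\ge3$ and $d\ge10^{11}k$. Let $D\subset\Z^d$ have upper Banach density $\alpha>0$, and let $\epsilon>0$. There are positive integers $q$ and $\lambda_1$, depending on $D$ and $\epsilon$, such that for every $\lambda_2$ some $x\in D$ satisfies
\[
\#\big(D\cap(x+q\Sigma_\lambda)\big)>(\alpha-\epsilon)\,\#\Sigma_\lambda\qquad\text{for all }\lambda_1\le\lambda\le\lambda_2 .
\]
In particular, every large multiple of $q^k$ equals $\sum_i|x_i-y_i|^k$ for some $x,y\in D$.
\end{thm}

\begin{rem}
We do not prove the conjecture for $A_*^{\mathrm{full}}$. In dimensions of order $k$ even the bound $\#S_\lambda\lesssim\lambda^{d/k-1}$ is open. Whenever that bound holds, the sets $\Sigma_\lambda$ of Theorem~\ref{thm:max} form a positive proportion of $S_\lambda$. We have made no effort to reduce the constant $10^{11}$, so our condition on $d$ is weaker than $d>d_0(k)$ only for very large $k$. The lower bound for $\#\Sigma_\lambda$ contains $G(k)\le Ck$, which is due to Chow and Dietmann.
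\end{rem}

The circle method bounds the minor arc part of the maximal function by the integral of $R^{k-d}\|\tau_t\|_{p\to p}^d$, where $\tau_t$ is the operator on $\Z$ given by
\begin{equation}\label{eq:tau}
\tau_tg(y):=\sum_{x\in\cB_R}e(tx^k)\,g(x+y).
\end{equation}
The usual way to estimate such a norm is to interpolate between $\ell^1$ and $\ell^2$. At $p=p_0$ this calls for square root cancellation in the $2k$-th moment of a Weyl sum, however large $d$ may be. Mean values of order $Ck$ therefore do not give the critical exponent by that route, and we study the operators directly. Let $U(L,K)$ be the set of $t\in\T$ for which some $g:\Z\to\C$ with $|g|\le1$ satisfies $|\tau_tg(y)|\ge R/K$ for at least $L$ integers $y\in[0,R]$.

\begin{LVE}
Let $k\ge3$ and $B=10^{10}$.
\begin{enumerate}
\item[(a)] If $1\le K\le R^{1/(21k^2)}$ and $L\ge8K^2$, then
\[|U(L,K)|\lesssim K^{16k}R^{2-k+\epsilon}L^{-2}.\]
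\item[(b)] If $K\ge R^{1/(21k^2)}$ and $L\ge1$, then
\[|U(L,K)|\lesssim K^{3Bk}L^{-k}.\]
\end{enumerate}
\end{LVE}

The exact power $L^{-k}$ in (b) produces the exponent $p_0$, and the linear growth of the exponent of $K$ produces the dimension.

The proof of (b) is built on the iteration of \cite{CD}. From that paper we take the removal of a factor $m$ of adaptively chosen size, the counting of large values on the fibres of $t\mapsto m^kt$, the reduction of degree for moduli dividing $m^k$, and the use of inclusion--exclusion. There, all frequencies on a fibre are tested against one sequence. Here both $g$ and the set of shifts $y$ change with $t$. We eliminate $g$ by differencing twice along the shifts. This works only if the shifts are well separated modulo $m^k$, and a covering argument shows that enough moduli $m$ have that property.

\subsection{Structure of the paper}
Section~\ref{s:notation} fixes notation, and section~\ref{s:sums} contains the bounds for exponential sums. Section~\ref{s:sets} describes the sets $\cB_R$. In section~\ref{s:large} we prove the Large Values Estimate, and in section~\ref{s:dyadic} we apply it to the minor arcs. Section~\ref{s:approx} gives an approximation formula and bounds its main term. Theorem~\ref{thm:max} is proved in section~\ref{s:proof}, and Theorems~\ref{thm:erg} and~\ref{thm:dist} in section~\ref{s:ergodic}.

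\section{Notations}\label{s:notation}
\begin{itemize}
\item From now on $k\ge3$. The scale $R$ is a power of two, large in terms of $k$ and $d$. The letter $\varpi$ denotes a prime.
\item The constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ may depend on $k$, $d$, $p$ and $\epsilon$. An estimate containing $\epsilon$ holds for every small $\epsilon>0$.
\item We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The distance from $t$ to $\Z$ is $\|t\|$, the Haar measure of $U\subset\T$ is $|U|$, and $\E$ denotes an average or a conditional expectation.
\item For $x\in\R^d$ we write $|x|^k=\sum_i|x_i|^k$. The difference operator is $\Delta_hP(z)=P(z+h)-P(z)$.
\item The norm of an operator from $\ell^p$ to $\ell^{s}$ is $\|\cdot\|_{p\to s}$. The \emph{multiplier} of $f\mapsto\sum_xc(x)f(\cdot+x)$ is $\sum_xc(x)e(\xi\cdot x)$.
\end{itemize}

\section{Estimates for exponential sums}\label{s:sums}

\subsection{Known bounds}
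We use Theorems 1.1 and 1.6 of \cite{Wooley}.

\begin{Wooley}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $s\ge n(n+1)$, the system $\sum_{i\le s}(x_i^j-y_i^j)=0$ $(1\le j\le n)$ has $O(N^{2s-n(n+1)/2+\epsilon})$ solutions in integers $1\le x_i,y_i\le N$.
\item[(ii)] Let $\tau^{-1}>4n(n-1)$ and $\delta>n\tau$, and let $N$ be large in terms of $n,\tau,\delta$. If $|\sum_{x\le N}e(\alpha_1x+\dots+\alpha_nx^n)|\ge N^{1-\tau}$, then some $1\le q\le N^\delta$ satisfies $\|q\alpha_j\|\le N^{\delta-j}$ for $1\le j\le n$.
\end{enumerate}
\end{Wooley}

Rounding $\log K/\log N$ up to a positive multiple of $\epsilon/(2n)$ leaves finitely many values of $\tau$. So (ii) has the following uniform version.

\begin{lemma}\label{lem:weyl}
Let $2\le n\le k$, let $N$ be large in terms of $k$ and $\epsilon$, and let $1\le K\le N^{1/(5n^2)}$. If $|\sum_{x\le N}e(\alpha_1x+\dots+\alpha_nx^n)|\ge N/K$, then some $1\le q\le K^nN^\epsilon$ satisfies $\|q\alpha_j\|\le K^nN^{\epsilon-j}$ for $1\le j\le n$.
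\end{lemma}

Write $q=q_1q_2$, where $q_1$ is the product of the primes dividing $q$ exactly once. For $(a,q)=1$ and all real $\xi$,
\begin{equation}\label{eq:gauss}
\Big|\frac1q\sum_{x=1}^qe(ax^k/q+\xi x)\Big|\lesssim q^\epsilon q_1^{-1/2}q_2^{-1/k}.
\end{equation}
For $\xi\in q^{-1}\Z$ this follows from the Chinese remainder theorem and the bounds of Weil \cite{Weil} and Hua \cite[Theorem 7.1]{Vaughan}. For other $\xi$, expand $e(\xi x)$ on $[1,q]$ in characters modulo $q$; the coefficients have $\ell^1$ norm $O(\log 2q)$. We also need \cite[Theorem 7.3]{Vaughan}, which gives
\begin{equation}\label{eq:osc}
\Omega(\beta,\zeta):=\int_0^1e(\beta u^k+\zeta u)\,du\lesssim(1+|\beta|+|\zeta|)^{-1/k}.
\end{equation}

\subsection{Second differences to moduli dividing $m^k$}
The exponents in the next lemma do not depend on $k$, which is essential. For large $q$ the proof adapts the reduction of degree that \cite[Section 3]{CD} applies to the monomial $z^k$.

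\begin{lemma}\label{lem:diff}
Let $X$ be large and $\rho\ge1$. Let $m$ be a product of at most $r$ distinct primes exceeding $k$, with $m\le X^{1/100}$ and $m^k\le X^\rho$. Let $\theta\in m^{-k}\Z$, let $h,h'$ be non-zero integers, and let $q$ be the denominator of $\theta hh'$. Then
\[
\Big|\sum_ze\big(\theta\,\Delta_h\Delta_{h'}z^k\big)\Big|\lesssim X\big(q^{-1/9}+X^{-10^{-7}/\rho^2}\big),
\]
where $z$ runs over those integers in an interval of length at most $X$ for which $z(z+h)(z+h')(z+h+h')$ is coprime to $m$.
\end{lemma}

\begin{proof}
Call $z$ \emph{allowed} if it satisfies the coprimality condition. Put
\[
D_n(z):=\frac{\Delta_h\Delta_{h'}z^n}{hh'}\in\Z[z]\qquad(n\ge0).
\]
Then $D_k$ has degree $k-2\ge1$ and leading coefficient $k(k-1)$, and $D_k^{(i)}/i!=\binom kiD_{k-i}$. For fixed $z$, the sequence $D_n(z)$ obeys the linear recurrence of order four with characteristic roots $z$, $z+h$, $z+h'$, $z+h+h'$. If $z$ is allowed, this recurrence can be run backwards modulo $m$. Since $D_2=2$, we conclude that for allowed $z$
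\begin{equation}\label{eq:four}
\text{no prime factor of $m$ divides four consecutive terms $D_n(z)$.}
\end{equation}

Suppose first that $q\le X^{1/2}$. The summand has period $\operatorname{lcm}(q,m)\le X^{0.51}$, so it suffices to bound its mean over a period by $O(q^{-1/9})$. This mean is a product over the primes $\varpi\mid m$. We show that the factor at $\varpi$ is $O(\varpi^{-j/9})$ when $\varpi^j\,\|\,q$. This is trivial for $j=0$. For $j=1$ it follows from Weil's bound, as at most four residues are omitted.

For $j\ge2$ put $i=\lfloor j/2\rfloor\ge j/3$. Averaging over the shifts $z\mapsto z+\varpi^{j-i}y$ bounds the factor by the proportion of residues $z$ that are allowed at $\varpi$ and satisfy $\varpi^i\mid D_k'(z)$. The leading coefficient of $D_k'$ is a unit, so its roots in $\overline{\mathbb Q}_\varpi$ are integral. By \eqref{eq:four}, at most three of them, counted with multiplicity, have the same reduction as $z$. Hence $z$ lies within $\varpi$-adic distance $\varpi^{-i/3}$ of a root. The proportion is therefore at most $k\varpi^{-i/3}\le k\varpi^{-j/9}$.

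Now suppose that $q>X^{1/2}$. Let $w=m^b$ be the largest power of $m$ not exceeding $X^{1/100}$, so that $w>X^{1/200}$. Put $n=\lceil k/b\rceil$. Then $m^k\mid w^n$ and $n\le\min(k,201\rho)$. Let $q_j$ be the denominator of $\theta hh'w^j$, and let $i\ge1$ be least with $q_i\le X^{1/4}$. Then
\[
q_{i+3}\ge q_{i-1}w^{-4}>X^{1/5},
\]
and in particular $i+3<n$.

Put $N=\lfloor X^{1/2}\rfloor$. Apart from $O(wN)$ terms, the range of summation splits into progressions $z_0+wy$, $1\le y\le N$, with $z_0$ allowed. On such a progression the phase is congruent modulo $1$ to $\sum_{j\le n}\alpha_jy^j$, where
\[
\alpha_j=\theta hh'w^j\binom kjD_{k-j}(z_0).
\]
Assume that the sum over $y$ has modulus at least $N^{1-1/(100n^2)}$. Lemma~\ref{lem:weyl} gives $1\le q^*\le N^{1/20}$ with $\|q^*\alpha_j\|\le N^{-19/20}<X^{-1/4}$ for $1\le j\le n$. For $i\le j\le i+3$ the denominator of $\alpha_j$ is at most $X^{1/4}$, so $q^*\alpha_j\in\Z$. Thus $q_{i+3}$ divides $q^*\binom kjD_{k-j}(z_0)$ for these four values of $j$. The binomial coefficients are coprime to $m$, so \eqref{eq:four} gives $q_{i+3}\mid q^*$. This is impossible, because $q^*<X^{1/5}$. Hence the whole sum is $O(XN^{-1/(100n^2)}+wN)$, which suffices as $200\cdot201^2<10^7$.
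\end{proof}

\section{The sets of Chow--Dietmann}\label{s:sets}

\subsection{Factorization}
For $J\subset\{1,\dots,r\}$, let $\cM_J$ be the set of products $\prod_{i\in J}\varpi_i$ with $\varpi_i\in\cP_i$; thus $\cM_\emptyset=\{1\}$. The definition of $\cP_i$ and Mertens' theorem give
\begin{equation}\label{eq:M}
Y^{\#J}\le m\le Y^{\#J+1/4}\quad(m\in\cM_J),\qquad\sum_{m\in\cM_J}\frac1m\le1 .
\end{equation}
Call $(J,X)$ \emph{admissible} if $X=R/m$ for some $m\in\cM_{\{1,\dots,r\}\setminus J}$. Then $Y^{\#J+1/4}\le X\le Y^{\#J+1/2}$. Let $\cB(J,X)$ be the set of integers in $[1,X]$ divisible by an element of $\cM_J$. That element is unique, since the cofactor is at most $Y^{1/2}$. Consequently, for each $I\subset J$, we have the disjoint union
\begin{equation}\label{eq:factor}
\cB(J,X)=\bigsqcup_{m\in\cM_I}m\cdot\cB(J\setminus I,X/m).
\end{equation}
The part indexed by $m$ consists of all the multiples of $m$ in $\cB(J,X)$, and each pair $(J\setminus I,X/m)$ is admissible. The set $\cB_R$ is $\cB(\{1,\dots,r\},R)$.

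\subsection{Comparison with the interval}
Let $\varrho=\varrho_R:=\prod_{i}\sum_{\varpi\in\cP_i}1/\varpi$. By Mertens' theorem $\varrho$ tends to a limit in $(0,1)$. Put
\[
F(t,\xi):=\sum_{x\in\cB_R}e(tx^k+\xi x),\qquad F_0(t,\xi):=\sum_{x=1}^Re(tx^k+\xi x).
\]

\begin{lemma}\label{lem:uniform}
There is $\delta=\delta(k)\in(0,1/10]$ such that $F(t,\xi)=\varrho F_0(t,\xi)+O(R^{1-\delta})$ for all real $t$ and $\xi$.
\end{lemma}

\begin{proof}
Let $\delta$ be small; the constants in $O(\delta)$ depend only on $k$. We may assume that $|F|$ or $|F_0|$ is at least $R^{1-\delta}$. Write $\alpha_1=\xi$ and $\alpha_k=t$. We claim that
\begin{equation}\label{eq:claim}
\|q\alpha_j\|\le R^{O(\delta)-j}\quad(j=1,k)\qquad\text{for some }1\le q\le R^{O(\delta)}.
\end{equation}
If $|F_0|\ge R^{1-\delta}$, this is Lemma~\ref{lem:weyl}.

Let $|F|\ge R^{1-\delta}$. Use \eqref{eq:factor} with $I=\{1\}$ to write $x=\varpi n$, restrict $\varpi$ to a dyadic range $(M,2M]$, and apply Cauchy--Schwarz in $n$. For some $M$ with $Y/2\le M\le Y^2$ we get
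\[
\sum_{\varpi,\varpi'\in(M,2M]}\Big|\sum_{n\le R/\max(\varpi,\varpi')}e\big(t(\varpi^k-\varpi'^k)n^k+\xi(\varpi-\varpi')n\big)\Big|\ge MR^{1-O(\delta)}.
\]
So the inner sum has modulus at least $R^{1-O(\delta)}/M$ for at least $M^2R^{-O(\delta)}$ pairs. By Lemma~\ref{lem:weyl} and the pigeonhole principle, there are a prime $\varpi'$, an integer $q_0\le R^{O(\delta)}$ and a set $\Pi$ of at least $MR^{-O(\delta)}$ primes $\varpi\ne\varpi'$ with
\[
\|q_0\alpha_j(\varpi^j-\varpi'^j)\|\le R^{O(\delta)}(M/R)^j\qquad(j=1,k).
\]
Fix $j$. Some $\varpi\in\Pi$ has $|\varpi-\varpi'|\ge MR^{-O(\delta)}$. It shows that $q_0\alpha_j=a/q+\beta$ with $(a,q)=1$, $q\le(2M)^j$ and $|\beta|\le R^{O(\delta)-j}$. Since $M^2\le R^{1/2}$, every $\varpi\in\Pi$ now satisfies $\|a(\varpi^j-\varpi'^j)/q\|<1/q$, that is, $\varpi^j\equiv\varpi'^j\pmod q$. This forces $(\varpi',q)=1$ and confines $\Pi$ to $O(R^\delta)$ classes modulo $q$. Thus $MR^{-O(\delta)}\le M/q+1$, whence $q\le R^{O(\delta)}$. This proves \eqref{eq:claim}.

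By \eqref{eq:claim}, we can split $[1,R]$ into $R^{O(\delta)}$ progressions $P$ of step $q$ on each of which $e(tx^k+\xi x)$ varies by $O(R^{-\delta})$. The set $\cB_R$ is the disjoint union of the sets $m\Z\cap[1,R]$ with $m\in\cM_{\{1,\dots,r\}}$. There are at most $RY^{-1/4}$ such $m$, all coprime to $q$. Hence $\#(\cB_R\cap P)=\varrho\,\#P+O(RY^{-1/4})$. Summing over $P$ proves the lemma when $\delta$ is small enough.
\end{proof}

\section{The Large Values Estimate}\label{s:large}
Let $(J,X)$ be admissible, and put $a_t(x)=e(tx^k)\one_{\cB(J,X)}(x)$. For $L,K>0$, let $U(J,X;L,K)$ be the set of $t\in\T$ for which there are $g:\Z\to\C$ with $|g|\le1$ and $H\subset[0,X]\cap\Z$ with $\#H\ge L$ such that
\begin{equation}\label{eq:witness}
\Big|\sum_xa_t(x)g(x+y)\Big|\ge\frac XK\qquad(y\in H).
\end{equation}
This set is closed, and it is empty if $K<1$ or $L>X+1$. For $J=\{1,\dots,r\}$ it equals $U(L,K)$.

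\subsection{Bounds from autocorrelations}
For $h\ge1$ put $P_h(x)=\Delta_hx^k/h$, an integer polynomial with leading term $kx^{k-1}$. Let
\[
\Theta_h:=\Big\{\theta\in\T:\Big|\sum_{x,\,x+h\in\cB(J,X)}e(\theta P_h(x))\Big|\ge\frac X{4K^2}\Big\}.
\]

\begin{lemma}\label{lem:shifts}
Let $K\ge1$, $L\ge8K^2$ and $t\in U(J,X;L,K)$. Then $th\in\Theta_h$ for at least $L/(16K^2)$ integers $h\in[1,X]$.
\end{lemma}

\begin{proof}
Put $\Psi(h)=\sum_xa_t(x+h)\overline{a_t(x)}$. Sum \eqref{eq:witness} over $y\in H$ with suitable unimodular weights, and apply Cauchy--Schwarz in the variable $x+y\in[1,2X]$. This gives
\[
\sum_{y,y'\in H}|\Psi(y-y')|\ge\frac{(\#H)^2X}{2K^2}.
\]
As $|\Psi|\le X$, at least $(\#H)^2/(4K^2)$ pairs have $|\Psi(y-y')|\ge X/(4K^2)$. They determine at least $\#H/(4K^2)\ge2$ differences. Discard $0$ and use $|\Psi(-h)|=|\Psi(h)|$.
\end{proof}

\begin{lemma}\label{lem:vmvt}
If $K\ge1$ and $L\ge8K^2$, then $|U(J,X;L,K)|\lesssim K^{4k^2}X^{2-k+\epsilon}$.
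\end{lemma}

\begin{proof}
Let $s=k(k-1)$. The $2s$-th moment of the sum defining $\Theta_h$ is at most the number of solutions of $\sum_{i\le s}(P_h(x_i)-P_h(y_i))=0$ in $[1,X]$. The sums $\sum_i(x_i^j-y_i^j)$ with $1\le j\le k-2$ take $O(X^{(k-1)(k-2)/2})$ values jointly, and they determine the sum with $j=k-1$. Each resulting system has no more solutions than the homogeneous one. By Wooley's theorem the moment is $O(X^{2s+1-k+\epsilon})$, uniformly in $h$. Hence $|\Theta_h|\lesssim K^{4s}X^{1-k+\epsilon}$. Since $t\mapsto th$ preserves measure, Lemma~\ref{lem:shifts} and a sum over $h\le X$ finish the proof.
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of the Large Values Estimate]
Here $X=R$. We first cover $\Theta_h$ by the Hal\'asz--Montgomery method. Let $\theta_1,\dots,\theta_N\in\Theta_h$ be $R^{1-k}$-separated. Cauchy--Schwarz gives
\[
\sum_{i,j\le N}\Big|\sum_{x\le R}e\big((\theta_i-\theta_j)P_h(x)\big)\Big|\ge\frac{N^2R}{16K^4}.
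\]
So the inner sum has modulus at least $R/(32K^4)$ for at least $N^2/(32K^4)$ pairs. Lemma~\ref{lem:weyl} applies with $n=k-1$. For each such pair it gives $q\le M:=(32K^4)^{k-1}R^\epsilon$ with $\|qk(\theta_i-\theta_j)\|\le MR^{1-k}$. For given $i$ and $q$ this leaves $O(M)$ choices of $j$, so $N\lesssim K^4M^2$. Thus $\Theta_h$ is covered by $O(K^{8k-4}R^\epsilon)$ arcs of length $\eta=2R^{1-k}$.

Next let $I_1,I_2$ be arcs of length $\eta$, and let $1\le h_2\le h_1\le R$. We claim that
\begin{equation}\label{eq:twoarcs}
|\{t:th_1\in I_1,\ th_2\in I_2\}|\lesssim\eta\,(h_1,h_2)/h_1 .
\end{equation}
Replacing $t$ by $(h_1,h_2)t$, we may assume that $(h_1,h_2)=1$. The first condition defines $h_1$ equally spaced arcs of length $\eta/h_1$. Multiplication by $h_2$ sends them to $h_1$ equally spaced arcs of length at most $\eta$. At most $1+2\eta h_1\lesssim1$ of these meet $I_2$, which proves \eqref{eq:twoarcs}.

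Finally, count pairs of shifts using Lemma~\ref{lem:shifts}:
\[
\Big(\frac L{16K^2}\Big)^2|U(L,K)|\lesssim K^{16k-8}R^{1-k+\epsilon}\sum_{h_2\le h_1\le R}\frac{(h_1,h_2)}{h_1}.
\]
The last sum is $O(R\log R)$, and (a) follows.
\end{proof}

\subsection{Separated shifts and fibres}
For the rest of this section fix $Z$ with $R^{1/(21k^2)}\le Z\le4^rR$. Given $G\ge1$, call a set of integers \emph{$m$-separated} if $(y-y',m^k)\le G$ for any two of its elements $y\ne y'$.

\begin{lemma}\label{lem:sep}
Let $n\ge1$ be an integer, $G=X^{1/n}$ and $\emptyset\ne I\subset J$. Let $H\subset[0,X]\cap\Z$ with $\#H\ge\frac12Z^{10n}$. Then there is a squarefree product $m_*$ of fewer than $n$ elements of $\cM_I$ with the following property. For every $m\in\cM_I$ coprime to $m_*$, the set $H$ has an $m$-separated subset with at least $Z^9$ elements.
\end{lemma}

\begin{proof}
Call $m\in\cM_I$ bad if there is no such subset. Then $m^k>G$, since otherwise $H$ itself is $m$-separated. Take a maximal $m$-separated subset of $H$. Every element of $H$ is congruent to one of its members modulo some divisor of $m^k$ exceeding $G$. So $H$ is covered by at most $(k+1)^rZ^9$ residue classes to such moduli.

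Suppose that there were $n$ pairwise coprime bad numbers. Choose one class for each of them. The product of the moduli exceeds $G^n=X$, so the intersection has at most one point in $[0,X]$. Hence $\#H\le((k+1)^rZ^9)^n<\frac12Z^{10n}$, a contradiction. We may therefore take $m_*$ to be the product of a maximal family of pairwise coprime bad numbers.
\end{proof}

Let $V_m$ be the closed set of $t\in\T$ for which there are $g$ with $|g|\le1$ and an $m$-separated set $H\subset[0,X]\cap\Z$ with $\#H\ge Z^9$ such that
\[
\Big|\sum_{(x,m)=1}a_t(x)g(x+y)\Big|\ge\frac X{2Z}\qquad(y\in H).
\]

\begin{lemma}\label{lem:fibre}
Let $m\in\cM_I$ and $\rho\ge1$ satisfy $m\le X^{1/100}$, $m^k\le X^\rho$ and $X^{10^{-7}/\rho^2}\ge Z^9$. Then each fibre of the map $t\mapsto m^kt$ on $\T$ contains $O(G^2Z^{83})$ points of $V_m$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_N\in V_m$ be distinct points of one fibre, with functions $g_i$ and sets $H_i$. Choose unimodular $c_{i,y}$ so that $\psi_i(x):=\E_{y\in H_i}c_{i,y}g_i(x+y)$ satisfies
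\[
\sum_{(x,m)=1}a_{t_i}(x)\psi_i(x)\ge\frac X{2Z}.
\]
Summing over $i$ and applying Cauchy--Schwarz in $x$, we obtain
\begin{equation}\label{eq:gram}
\frac{N^2X}{4Z^2}\le\sum_{i,j}|\Gamma_{ij}|,\qquad\Gamma_{ij}:=\sum_x\chi(x)\psi_i(x)\overline{\psi_j(x)}.
\end{equation}
Here $\chi(x)=\chi_{ij}(x)$ equals $e((t_i-t_j)x^k)$ if $1\le x\le X$ and $(x,m)=1$, and is zero otherwise.

Expand $\psi_i$ and $\psi_j$ as averages over $y\in H_i$ and $y'\in H_j$, and put $z=x+y+y'$. Then
\[
\Gamma_{ij}=\sum_{1\le z\le3X}\E_{y,y'}\,\chi(z-y-y')\cdot c_{i,y}\overline{g_j(z-y)}\cdot\overline{c_{j,y'}}\,g_i(z-y').
\]
For fixed $z$, the second factor is independent of $y'$, the third is independent of $y$, and both are bounded by $1$. Two applications of Cauchy--Schwarz remove them. With H\"older's inequality in $z$, this gives
\[
|\Gamma_{ij}|^4\le(3X)^3\,\E_{h,h'}\Big|\sum_z\chi(z)\overline{\chi(z+h)\chi(z+h')}\chi(z+h+h')\Big|,
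\]
where $h$ is the difference of two independent uniform elements of $H_i$, and $h'$ is formed likewise from $H_j$.

Suppose that $t_i-t_j\in m^{-k}\Z$ has denominator at least $G^2Z^{81}$. The event $hh'=0$ has probability at most $2Z^{-9}$. Otherwise, by separation, $(t_i-t_j)hh'$ has denominator at least $Z^{81}$, and Lemma~\ref{lem:diff} bounds the sum over $z$ by $O(XZ^{-9})$. Thus $|\Gamma_{ij}|\lesssim XZ^{-9/4}$.

Since $m^k$ has $O(1)$ divisors, for each $i$ only $O(G^2Z^{81})$ indices $j$ give a smaller denominator. For these we use $|\Gamma_{ij}|\le X$. Now \eqref{eq:gram} yields $N^2Z^{-2}\lesssim NG^2Z^{81}+N^2Z^{-9/4}$, and the lemma follows because $Z$ is large.
\end{proof}

\subsection{The iteration}
A step of the iteration divides both $X$ and $L$ by $m$ and gains a factor $m^{-k}$ in measure. It thus preserves $L^k|U|$, up to the number of points on a fibre. The non-decreasing function
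\[
\varphi(v):=Bk\big(2-\max(v,1)^{-1/2}\big)
\]
records the accumulated loss. It takes values in $[Bk,2Bk]$.

\begin{prop}\label{prop:iter}
Let $(J,X)$ be admissible, $L=Z^v$ with $v\in\R$, and $0<K\le4^{-\#J}Z$. Then
\begin{equation}\label{eq:iter}
|U(J,X;L,K)|\lesssim(\log R)^{k\#J}\,L^{-k}K^{4k}Z^{\varphi(v)}.
\end{equation}
\end{prop}

Part (b) of the Large Values Estimate follows. For $K\le R$, take $Z=4^rK$ and note that $(\log R)^{kr}\lesssim K$. For $K>R$ the bound is trivial, since $U(L,K)$ is empty unless $L\le R+1$.

\begin{proof}[Proof of Proposition~\ref{prop:iter}]
We use induction on $\#J$. There are at most $r$ steps, so the implied constant may grow at each of them. Write $U=U(J,X;L,K)$ and $X=Z^u$. We may assume that $K\ge1$ and $L\le X+1$, so that
\[
v\le2u,\qquad u\le21k^2 .
\]

\emph{Step 1: terminal cases.} If $v\le B$, the right side of \eqref{eq:iter} is at least $1$. This covers $J=\emptyset$, for then $L\le Y\le Z^{21}$. So let $v>B$. If $u\ge48k$ and $u\ge12v$, then
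\[
4k^2-(k-2)u\le\tfrac1{12}ku-\tfrac13ku\le-kv-\tfrac16ku,
\]
and Lemma~\ref{lem:vmvt} gives $|U|\lesssim L^{-k}$. In the remaining case $u<48k$ or $u^2<12v\cdot21k^2$. Hence we may assume that
\[
v>B,\qquad u\le48k\sqrt v .
\]

\emph{Step 2: the size of the factor.} Put $\rho=10^{-5}\sqrt v\ge1$ and $\sigma=\rho u/k$. Then
\[
\frac B{2k}\le\sigma\le\frac v{1000}\le\frac u{100},
\]
and in particular $Z^{\sigma/2}\ge Y^2$. Since $Y^{\#J}\ge XY^{-1/2}\ge Z^{\sigma/2}$, we can choose a non-empty $I\subset J$ with $Z^{\sigma/2}\le Y^{\#I}<YZ^{\sigma/2}$. By \eqref{eq:M},
\[
Z^{\sigma/2}\le m\le Z^\sigma\qquad(m\in\cM_I).
\]
So $m\le X^{1/100}$ and $m^k\le X^\rho$. Also $X^{10^{-7}/\rho^2}=Z^{1000u/v}\ge Z^9$.

Put $n=\lfloor v/10\rfloor\le5k^2$ and $G=X^{1/n}\le Z^{11u/v}$. Then $G^2Z^{83}\le Z^{188u/v}$. For $m\in\cM_I$ and measurable $U'\subset\T$, Lemma~\ref{lem:fibre} gives
\begin{equation}\label{eq:gain}
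|\{t\in V_m:m^kt\in U'\}|\lesssim Z^{188u/v}m^{-k}|U'|.
\end{equation}

\emph{Step 3: removing a factor.} Let $t\in U$, and take $g$ and $H$ as in \eqref{eq:witness}. Put
\[
\phi_m(y):=\sum_{m\mid x}a_t(x)g(x+y),\qquad\text{so that }|\phi_m(y)|\le X/m .
\]
Let $I'\subset J$ and $m\in\cM_{I'}$. If $|\phi_m(y)|\ge X/(mK')$ for at least $L'$ elements $y\in H$, then
\begin{equation}\label{eq:descent}
m^kt\in U(J\setminus I',X/m;\,L'/m,\,K').
\end{equation}
Indeed, at least $L'/m$ of these elements have the form $y_0+my'$ with one $y_0\in[0,m)$, and then $0\le y'\le X/m$. By \eqref{eq:factor}, the function $x\mapsto g(y_0+mx)$ and the shifts $y'$ are as required.

\emph{Step 4: one factor dominates.} Put $c=2^{-5k^2r-1}$. Suppose that for some non-empty $I'\subset J$ and some $m\in\cM_{I'}$,
\begin{equation}\label{eq:dominant}
|\phi_m(y)|\ge cX/K
\end{equation}
for at least $L/m^2$ elements $y\in H$. By \eqref{eq:descent},
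\[
m^kt\in U\big(J\setminus I',X/m;\,L/m^3,\,K/(cm)\big).
\]
As $cm\ge1$, the induction hypothesis applies. The map $t\mapsto m^kt$ preserves measure, so all such $t$ lie in a set of measure
\[
\lesssim(\log R)^{k\#J}Z^{\varphi(v)}\sum_{m\ge1}(L/m^3)^{-k}(K/m)^{4k}.
\]
This is bounded by a constant times the right side of \eqref{eq:iter}.

\emph{Step 5: no factor dominates.} For the remaining $t$, delete from $H$ every $y$ that satisfies \eqref{eq:dominant} for some $m$ as in Step 4. At most $L\sum_{m>Y}m^{-2}$ elements are lost, which leaves a set $H_1$ with $\#H_1\ge L/2$. Let $m'$ be a product of at most $5k^2r$ distinct primes from $\bigcup_{i\in I}\cP_i$. If $m>1$ divides $m'$, then either $m$ is as in Step 4 or $\phi_m=0$. Inclusion--exclusion therefore gives
\begin{equation}\label{eq:coprime}
\Big|\sum_{(x,m')=1}a_t(x)g(x+y)\Big|\ge\frac XK-2^{5k^2r}\frac{cX}K=\frac X{2K}\qquad(y\in H_1).
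\end{equation}

Apply Lemma~\ref{lem:sep} to $H_1$ to obtain $m_*$, and let $\cM'$ be the set of $m\in\cM_I$ coprime to $m_*$. Taking $m'=m$ in \eqref{eq:coprime} shows that
\begin{equation}\label{eq:inV}
t\in V_m\qquad(m\in\cM').
\end{equation}
Taking $m'=m_*$ and using \eqref{eq:factor} shows that
\begin{equation}\label{eq:mass}
\sum_{m\in\cM'}|\phi_m(y)|\ge\frac X{2K}\qquad(y\in H_1).
\end{equation}

Let $\Lambda$ run over the powers of two in $[1/4,K]$, and let $\mathcal L\lesssim\log R$ be their number. Let $\omega(m,\Lambda)$ be the proportion of $y\in H_1$ with $|\phi_m(y)|\ge\Lambda X/(mK)$. Every $z\in[0,K]$ satisfies $z\le\frac14+\sum_{\Lambda\le z}\Lambda$. Apply this to $z=mK|\phi_m(y)|/X$, average \eqref{eq:mass} over $y$, and use \eqref{eq:M}. The result is
\[
\sum_{m\in\cM'}\sum_\Lambda\frac\Lambda m\,\omega(m,\Lambda)\ge\frac14 .
\]
The pairs with $\omega(m,\Lambda)<1/(8\Lambda\mathcal L)$ contribute at most $1/8$. For each of the other pairs, \eqref{eq:descent} gives
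\[
m^kt\in U_{m,\Lambda}:=U\Big(J\setminus I,\frac Xm;\ \frac L{16\Lambda\mathcal Lm},\ \frac K\Lambda\Big).
\]
In view of \eqref{eq:inV}, every $t$ considered in this step satisfies
\[
\sum_{m\in\cM_I}\sum_\Lambda\frac\Lambda m\,\one_{V_m}(t)\,\one_{U_{m,\Lambda}}(m^kt)\ge\frac18 .
\]
The induction hypothesis applies to $U_{m,\Lambda}$, because $K/\Lambda\le4K$ and $I\ne\emptyset$. Moreover $L/(16\Lambda\mathcal Lm)\le Z^{v-\sigma/2}$. By \eqref{eq:gain}, the integral over $\T$ of the last double sum is
\begin{align*}
&\lesssim(\log R)^{k(\#J-1)}Z^{188u/v+\varphi(v-\sigma/2)}\sum_{m,\Lambda}\frac\Lambda m\,m^{-k}\Big(\frac{\Lambda\mathcal Lm}L\Big)^k\Big(\frac K\Lambda\Big)^{4k}\\
&\lesssim(\log R)^{k\#J}L^{-k}K^{4k}Z^{188u/v+\varphi(v-\sigma/2)}.
\end{align*}
Finally, $\varphi$ is concave on $[1,\infty)$, so
\[
\varphi(v)-\varphi(v-\sigma/2)\ge\frac\sigma2\cdot\frac{Bk}{2v^{3/2}}=\frac{10^5u}{4v}>\frac{188u}v .
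\]
This closes the induction.
\end{proof}

\section{The dyadic maximal operator}\label{s:dyadic}
From now on $d\ge10^{11}k$.

\subsection{The circle method decomposition}
With $\delta$ as in Lemma~\ref{lem:uniform}, put
\[
\nu=\frac\delta{3d},\qquad Q=R^\nu,\qquad\gamma=\frac\nu{2k},\qquad s=\frac d{k+\gamma},\qquad p_1=s'.
\]
Then $p_0<p_1<2$, $\gamma\le1/(21k^2)$ and $s>3B+3$. The major arcs $\major$ are the union of the disjoint arcs $|t-a/q|\le QR^{-k}$ with $1\le a\le q\le Q$ and $(a,q)=1$. The minor arcs are $\minor=\T\setminus\major$.

If $|F_0(t,\xi)|\ge R^{1-\gamma}$, then $t\in\major$ by Lemma~\ref{lem:weyl}. So Lemma~\ref{lem:uniform} gives
\begin{equation}\label{eq:sup}
\sup_\xi|F(t,\xi)|\lesssim R^{1-\gamma}\qquad(t\in\minor).
\end{equation}
Define operators on $\Z^d$ by
\[
W_tf(y):=\sum_{x\in\cB_R^d}e(t|x|^k)f(y+x),\qquad W^0_tf(y):=\sum_{x\in[1,R]^d}e(t|x|^k)f(y+x).
\]
For $(R/2)^k<\lambda\le R^k$, orthogonality gives
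\begin{equation}\label{eq:circle}
\sum_{x\in\Sigma_\lambda}f(y+x)=\int_\T e(-\lambda t)\,W_tf(y)\,dt .
\end{equation}
As in \cite{Magyar97,MSW,Hughes,ACHK}, the supremum over $\lambda$ is controlled by placing absolute values inside the integral.

\subsection{Minor arc bounds}
The next estimate is sharp, since the kernel of $W_t$ already has $\ell^{p_1}$ norm comparable to $R^{d/p_1}$.

\begin{prop}\label{prop:minor}
We have $\displaystyle\int_\minor\|W_t\|_{p_1\to p_1}\,dt\lesssim R^{d-k-\gamma}=R^{d/p_1}$.
\end{prop}

\begin{proof}
The operator $W_t$ is the $d$-fold tensor power of the operator $\tau_t$ in \eqref{eq:tau}. By Fubini's theorem and duality, $\|W_t\|_{p_1\to p_1}\le\|\tau_t\|_{s\to s}^d$. Let $\tilde\tau_tg=\one_{[0,R]}\tau_tg$. The kernel of $\tau_t$ lies in an interval of length $R$, so cutting $\Z$ into such intervals gives $\|\tau_t\|_{s\to s}\lesssim\|\tilde\tau_t\|_{s\to s}$.

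Let $L_K(t)$ be the largest integer $L\ge1$ with $t\in U(L,K)$, or $0$ if there is none. Since $\|\tilde\tau_t\|_{1\to\infty}\le1$, the Riesz--Thorin theorem and a decomposition into level sets give
\begin{equation}\label{eq:RT}
\|\tilde\tau_t\|_{s\to s}^s\le\|\tilde\tau_t\|_{\infty\to s-1}^{s-1}\lesssim R^{s-1}\sum_{K=1,2,4,\dots}K^{1-s}L_K(t).
\end{equation}
Put $\kappa=k+\gamma=d/s$. We claim that
\begin{equation}\label{eq:LK}
\int_\minor L_K(t)^\kappa\,dt\lesssim\sum_{L=1,2,4,\dots}L^\kappa\,|\minor\cap U(L,K)|\lesssim K^{3Bk+1}.
\end{equation}
Only $L\le R+1$ contribute. If $K\ge R^{1/(21k^2)}$, part (b) of the Large Values Estimate bounds the sum by $O(K^{3Bk}R^\gamma)$, and $R^\gamma\le K$.

Now let $K<R^{1/(21k^2)}$. The terms with $L<8K^2$ contribute $O(K^{2\kappa})$. If $t\in\minor\cap U(L,K)$, we may take the corresponding $g$ to be supported in $[1,2R]$. Then Plancherel's theorem and \eqref{eq:sup} give $L(R/K)^2\lesssim R^{3-2\gamma}$, that is, $L/R\lesssim K^2R^{-2\gamma}$. By part (a), and since $k\ge3$, each non-zero term with $L\ge8K^2$ is
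\[
\lesssim K^{16k}R^{\gamma+\epsilon}(L/R)^{k-2}\lesssim K^{16k+2}R^{\epsilon-\gamma}.
\]
There are $O(\log R)$ such terms, so \eqref{eq:LK} holds.

By \eqref{eq:RT}, \eqref{eq:LK} and Minkowski's inequality in $L^\kappa(\minor)$,
\[
\int_\minor\|\tau_t\|_{s\to s}^d\,dt\lesssim R^{(s-1)\kappa}\Big(\sum_KK^{1-s}K^{3B+1}\Big)^\kappa\lesssim R^{d-\kappa}.\qedhere
\]
\end{proof}

\section{The Approximation Formula}\label{s:approx}
For $(a,q)=1$ and $\beta\in\R$, put $C_R^{a/q,\beta}:=R^{-d}W^0_{a/q+\beta R^{-k}}$. Sums over $a$ run over the reduced residues modulo $q$. The following is our counterpart of the approximation formulas in \cite{MSW,Hughes}.

\begin{AF}
For $(R/2)^k<\lambda\le R^k$,
\begin{equation}\label{eq:AF}
R^{k-d}\sum_{x\in\Sigma_\lambda}f(\cdot+x)=\varrho^d\sum_{q\le Q}\sum_a\int_{-Q}^Qe\Big(-\frac{\lambda a}q-\frac{\lambda\beta}{R^k}\Big)C_R^{a/q,\beta}f\,d\beta+E_\lambda f .
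\end{equation}
Here $E_\lambda$ is a convolution operator with finitely supported kernel. The supremum $E_R^*f$ of $|E_\lambda f|$ over these $\lambda$ satisfies
\begin{equation}\label{eq:error}
\|E_R^*\|_{1\to1}\lesssim R^k,\qquad\|E_R^*\|_{p_1\to p_1}\lesssim R^{-\gamma}.
\end{equation}
\end{AF}

\begin{proof}
By \eqref{eq:circle}, the formula holds with
\[
E_\lambda=R^{k-d}\int_\minor e(-\lambda t)W_t\,dt+R^{k-d}\int_\major e(-\lambda t)(W_t-\varrho^dW_t^0)\,dt .
\]
The $\ell^1$ bound is trivial. On $\ell^{p_1}$, Proposition~\ref{prop:minor} handles the first integral. The operator $W_t-\varrho^dW_t^0$ has norm $O(R^d)$ on $\ell^1$, and norm $O(R^{d-\delta})$ on $\ell^2$ by Lemma~\ref{lem:uniform}. Its norm on $\ell^{p_1}$ is therefore $O(R^{d-2\delta/s})$. As $|\major|\le2Q^3R^{-k}$ and $s\le d$, the second integral contributes $O(R^{3\nu-2\delta/d})=O(R^{-\gamma})$.
\end{proof}

To control the main term, let $C_*^{a/q,\beta}f$ be the supremum of $|C_R^{a/q,\beta}f|$ over all large dyadic $R$ with $R^\nu\ge\max(q,|\beta|)$.

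\begin{lemma}\label{lem:main}
For $p_0\le p\le2$ we have $\displaystyle\sum_{q\ge1}\sum_a\int_\R\|C_*^{a/q,\beta}\|_{p\to p}\,d\beta<\infty$.
\end{lemma}

\begin{proof}
We separate an arithmetic factor from an analytic one, as in \cite{MSW}. Put $b=1+|\beta|$ and $N=R/q$, and define
\begin{align*}
\mathcal Gf(y)&:=q^{-d}\sum_{x\in[1,q]^d}e(a|x|^k/q)f(y+x),\\
\mathcal V_N^\beta f(y)&:=N^{-d}\sum_{n\in[0,N)^d}e(\beta|n/N|^k)f(y+qn).
\end{align*}
The kernels of $C_R^{a/q,\beta}$ and $\mathcal V_N^\beta\mathcal G$ differ by $O(qb/R)$ in $\ell^1$. Since $R\gtrsim(qb)^{1/(2\nu)}$, these errors sum over $R$ to $O((qb)^{-3})$, which is acceptable.

Interpolate \eqref{eq:gauss} with the trivial $\ell^1$ bound. As $d/p'\ge k$, we obtain
\[
\|\mathcal G\|_{p\to p}\lesssim q^\epsilon\big(q_1^{-1/2}q_2^{-1/k}\big)^{2d/p'}\le q^\epsilon q_1^{-k}q_2^{-2}.
\]

The operator $\mathcal V_N^\beta$ acts separately on the cosets of $q\Z^d$, each of which we identify with $\Z^d$. We have $N\ge R^{1/2}\gtrsim b^d$ and $k|\beta|/N\le1/4$. A sum whose phase has monotone derivative of modulus at most $3/4$ differs from the corresponding integral by $O(1)$, by van der Corput's lemma \cite[Lemma 4.8]{Titchmarsh}. So the multiplier of $\mathcal V_N^\beta$ at $\xi\in[-\frac12,\frac12]^d$ is $\prod_i\Omega(\beta,N\xi_i)+O(1/N)$. By \eqref{eq:osc}, the multiplier of $\mathcal V_N^\beta-\Omega(\beta,0)^d\mathcal V_N^0$ is
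\[
\lesssim\min\big\{b^{-d/k},\ N\|\xi\|_\infty,\ (N\|\xi\|_\infty)^{-1/k}\big\}+1/N .
\]
The squares of these bounds sum over dyadic $R$ to $O(b^{\epsilon-2d/k})$. The Hardy--Littlewood maximal function dominates $\sup_N|\mathcal V_N^\beta f|$ uniformly in $\beta$, and in particular for $\beta=0$. Plancherel's theorem now shows that $\sup_N|\mathcal V_N^\beta|$ has norm $O(b^{\epsilon-d/k})$ on $\ell^2$. It also has weak type $(1,1)$ uniformly in $\beta$. By Marcinkiewicz interpolation its norm on $\ell^p$ is $O(b^{\epsilon-2d/(kp')})=O(b^{\epsilon-2})$.

This is integrable in $\beta$. Also $\sum_qq^{1+\epsilon}q_1^{-k}q_2^{-2}$ converges, because $k\ge3$ and $q_2$ is squarefull.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{s:proof}
We begin with the size of $\Sigma_\lambda$. Apply \eqref{eq:AF} to $f=1$. A multiplier is bounded by the $\ell^{p_1}$ norm of its operator, so $E_\lambda1=O(R^{-\gamma})$. Moreover
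\[
C_R^{a/q,\beta}1=\Big(\frac1q\sum_{x=1}^qe(ax^k/q)\Big)^d\,\Omega(\beta,0)^d+O(Q^2/R).
\]
By \eqref{eq:gauss} and \eqref{eq:osc}, we may complete the sum over $q$ and the integral over $\beta$ with error $o(1)$. The sum becomes the singular series $\mathfrak S(\lambda)$ of Waring's problem. The integral becomes the density, at the point $\lambda/R^k\le1$, of $\sum_iu_i^k$ for $u$ uniform in $[0,1]^d$. Thus
\[
\#\Sigma_\lambda=\Big(\varrho^d\,\mathfrak S(\lambda)\,\frac{\Gamma(1+1/k)^d}{\Gamma(d/k)}+o(1)\Big)\lambda^{d/k-1}.
\]
Since $d\ge4k$, we have $\mathfrak S(\lambda)\eqsim1$ by \cite[Theorems 4.3 and 4.6]{Vaughan}. Hence $\#\Sigma_\lambda\eqsim\lambda^{d/k-1}\eqsim R^{d-k}$ for $\lambda\ge\lambda_0$.

The Approximation Formula now gives
\[
A_*f\lesssim\sum_q\sum_a\int_\R C_*^{a/q,\beta}f\,d\beta+\sup_RE_R^*f .
\]
The first term is bounded on $\ell^{p_0}$ by Lemma~\ref{lem:main}. For the second we cut $f$ at a height depending on the scale, a device used for $k=2$ in \cite{LaiLiu}. By homogeneity it suffices to treat one level set. Put $f_R=f\one_{\{|f|>R^{d-k}\}}$ and note that $\gamma p_1=(d-k)p_1-d$. By \eqref{eq:error} and Chebyshev's inequality,
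\begin{align*}
\#\{\sup_RE_R^*f>2\}&\lesssim\sum_R\Big(R^k\|f_R\|_1+R^{-\gamma p_1}\|f-f_R\|_{p_1}^{p_1}\Big)\\
&=\sum_y\Big(|f(y)|\sum_{R^{d-k}<|f(y)|}R^k+|f(y)|^{p_1}\sum_{R^{d-k}\ge|f(y)|}R^{d-(d-k)p_1}\Big).
\end{align*}
Both inner sums are geometric, and each of the two terms is $O(|f(y)|^{d/(d-k)})$. This proves the weak type bound. Interpolation with the trivial $\ell^\infty$ bound gives boundedness for $p>p_0$.

Finally, the sets $\Sigma_\lambda$ are disjoint. For $f=\one_{\{0\}}$ we therefore have
\[
\|A_*f\|_p^p=\sum_{\lambda\ge\lambda_0}(\#\Sigma_\lambda)^{1-p}\eqsim\sum_{\lambda\ge\lambda_0}\lambda^{-(p-1)(d-k)/k},
\]
which diverges for $p\le p_0$. \qed

\section{Ergodic averages and distances}\label{s:ergodic}
We use Fraktur letters for the operators on $\mathcal X$ obtained by replacing $f(y+n)$ with $f(T^nx)$. Calder\'on's transference principle \cite{Calderon} carries Theorem~\ref{thm:max}, the bounds \eqref{eq:error} and Lemma~\ref{lem:main} over to these operators, with constants independent of the action. Let $\mathcal I_q$ be the $\sigma$-algebra of sets invariant under $T^{qn}$ for all $n\in\Z^d$.

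\subsection{Proof of the pointwise ergodic theorem}
The main term of \eqref{eq:AF} is an absolutely convergent superposition of weighted averages over cubes. For this reason we do not need the oscillation inequalities of \cite{Magyar02,Hughes}.

\begin{prop}\label{prop:erg}
If $f\in L^\infty(\mathcal X)$ and $\E(f\mid\mathcal I_q)=0$ for every $q\ge1$, then $\fA_\lambda f\to0$ almost everywhere.
\end{prop}

\begin{proof}
By \eqref{eq:AF},
\[
|\fA_\lambda f|\lesssim\sum_{q\le Q}\sum_a\int_{-Q}^Q|\mathfrak C_R^{a/q,\beta}f|\,d\beta+\mathfrak E_R^*f .
\]
Since $\sum_R\|\mathfrak E_R^*f\|_{p_1}<\infty$, the last term tends to $0$ almost everywhere.

Apply the pointwise ergodic theorem for dilates of a box with a corner at the origin \cite[Chapter 6]{Krengel} to the actions $n\mapsto T^{qn}$, and use inclusion--exclusion. Outside a single null set we get
\[
R^{-d}\sum_{n\in RP,\ n\equiv c\ (\mathrm{mod}\ q)}f(T^nx)\longrightarrow0
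\]
for all $q\ge1$, all $c\in\Z^d$ and all boxes $P\subset[0,1]^d$ with rational vertices. The weight $e(a|n|^k/q)$ is periodic on the positive orthant, and $e(\beta|u|^k)$ is a uniform limit of step functions on such boxes. So, outside a null set, $\mathfrak C_R^{a/q,\beta}f(x)\to0$ for all $a$, $q$ and $\beta$. By Lemma~\ref{lem:main}, $\sum_q\sum_a\int\mathfrak C_*^{a/q,\beta}f(x)\,d\beta$ is finite for almost every $x$. Dominated convergence in $(q,a,\beta)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Strong ergodicity means that every $\mathcal I_q$ is trivial. For bounded $f$, apply Proposition~\ref{prop:erg} to $f-\int f\,d\mu$. Bounded functions are dense in $L^{p_0}$, and the weak type inequality extends the convergence to all of $L^{p_0}$.
\end{proof}

\subsection{Proof of the distance theorem}
An ergodic approach to such theorems for $k=2$ appears in \cite{Bulinski}.

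\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $\mathcal X$ be the orbit closure of $\one_D$ in $\{0,1\}^{\Z^d}$, and put $f(\omega)=\omega(0)$. By Furstenberg's correspondence principle, $\mathcal X$ carries a shift invariant probability measure $\mu$ with $\int f\,d\mu=\alpha$. The martingale $f_j=\E(f\mid\mathcal I_{j!})$ converges in $L^2$ to a bounded function $f_\infty$, and $\E(f-f_\infty\mid\mathcal I_q)=0$ for every $q$.

Let $\fA^{(j)}_\lambda$ be the averages for the action $n\mapsto T^{j!\,n}$. They fix $f_j$, and $\fA^{(j)}_\lambda(f-f_\infty)\to0$ almost everywhere by Proposition~\ref{prop:erg}. The $L^2$ maximal inequality therefore gives
\[
\int f\cdot\liminf_{\lambda\to\infty}\fA_\lambda^{(j)}f\,d\mu\ge\int ff_j\,d\mu-O(\|f_\infty-f_j\|_2),
\]
uniformly in $j$. Here $\int ff_j\,d\mu=\|f_j\|_2^2\ge\alpha^2$. Fix $j$ so large that the right side exceeds $\alpha(\alpha-\epsilon)$, and put $q=j!$. Then there are $\omega\in\mathcal X$ with $\omega(0)=1$ and a number $\lambda_1$ such that $\fA_\lambda^{(j)}f(\omega)>\alpha-\epsilon$ for all $\lambda\ge\lambda_1$. On any finite set, $\omega$ agrees with a translate $\one_D(x+\cdot)$. Taking the finite set to be $\{0\}\cup\bigcup_{\lambda_1\le\lambda\le\lambda_2}q\Sigma_\lambda$ gives the required $x\in D$. The last assertion follows on choosing $\epsilon<\alpha$.
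\end{proof}

\begin{thebibliography}{ACHK18}

\bibitem[ACHK18]{ACHK}
T.~C. Anderson, B.~Cook, K.~Hughes, and A.~Kumchev, \emph{Improved $\ell^p$-boundedness for integral $k$-spherical maximal functions}, Discrete Anal. (2018), Paper No.~10.

\bibitem[Bul18]{Bulinski}
K.~Bulinski, \emph{Spherical recurrence and locally isometric embeddings of trees into positive density subsets of $\mathbb Z^d$}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 267--278.

\bibitem[Cal68]{Calderon}
A.~P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem[CD26]{CD}
S.~Chow and R.~Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem[Dav26]{Davidson}
M.~Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

\bibitem[Hug13]{Hughes}
K.~Hughes, \emph{Problems and results related to Waring's problem: Maximal functions and ergodic averages}, arXiv:1310.7904.

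\bibitem[Hug15]{Hughes2}
K.~Hughes, \emph{Restricted weak-type endpoint estimates for discrete $k$-spherical maximal functions}, arXiv:1509.04482.

\bibitem[Ion04]{Ionescu}
A.~D. Ionescu, \emph{An endpoint estimate for the discrete spherical maximal function}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1411--1417.

\bibitem[Kre85]{Krengel}
U.~Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\bibitem[LL26]{LaiLiu}
X.~Lai and S.~Liu, \emph{Endpoint weak-type bounds for the discrete spherical maximal function}, arXiv:2612.26937.

\bibitem[LM15]{LM}
N.~Lyall and \'A.~Magyar, \emph{Distances and trees in dense subsets of $\mathbb Z^d$}, arXiv:1509.09298.

\bibitem[Mag97]{Magyar97}
\'A.~Magyar, \emph{$L^p$-bounds for spherical maximal operators on $\mathbb Z^n$}, Rev. Mat. Iberoamericana \textbf{13} (1997), 307--317.

\bibitem[Mag02]{Magyar02}
\'A.~Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. \textbf{124} (2002), 921--953.

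\bibitem[Mag08]{Magyar08}
\'A.~Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

\bibitem[MSW02]{MSW}
\'A.~Magyar, E.~M. Stein, and S.~Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. (2) \textbf{155} (2002), 189--208.

\bibitem[Tit86]{Titchmarsh}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., Oxford University Press, 1986.

\bibitem[Vau97]{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, second ed., Cambridge University Press, 1997.

\bibitem[Wei48]{Weil}
A.~Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem[Woo12]{Wooley}
T.~D. Wooley, \emph{Vinogradov's mean value theorem via efficient congruencing}, Ann. of Math. (2) \textbf{175} (2012), 1575--1627.

\end{thebibliography}
\end{document}
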